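\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notat}[thm]{Notation}
\newtheorem{hyp}[thm]{Hypothesis}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Mb}{\overline{M}_{0,b}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Disc}{Disc}

\begin{document}

\title[Rational curves on spherical varieties]
{Spherical varieties need not be rationally simply connected}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hilbert scheme of two points on $(\PP^1)^r$ is a smooth projective
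spherical variety. Its covering families of rational curves are all
unirational if $r\leq 4$, but if $r\geq 5$ none of sufficiently positive
class is rationally connected. By contrast, on a smooth spherical variety
with connected generic stabilizer every covering family is unirational.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

\noindent
All varieties are defined over $\CC$. Following de Jong and Starr
\cite{dJS}, a smooth, projective, rationally connected variety is
\emph{rationally simply connected} if every sufficiently positive curve
class has a component of the space of rational curves whose members through
two general points form a rationally connected variety. By \cite{GHS}, such
a component is itself rationally connected. When the Picard number exceeds
$1$, ``sufficiently positive'' may mean all classes in a translate of the
cone of nef curve classes, or only the large multiples of one interior
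class. The counterexample below applies to both readings.

\medskip\noindent
A normal variety with an action of a connected reductive group is
\emph{spherical} if a Borel subgroup has a dense orbit. Many of the known
rationally simply connected varieties are spherical, and it is natural to
ask whether every smooth projective spherical variety has this property.
The answer is no.

\medskip\noindent
For a smooth variety $X$ with a dense orbit $U$ and a class
$\beta\in H_2(X,\ZZ)$, denote by $M_\beta\subset\Hom(\PP^1,X)$ the open
subscheme of morphisms of class $\beta$ whose image meets $U$. Its
components are the \emph{covering families} of class $\beta$. Denote by
$X_r$ the Hilbert scheme of length $2$ subschemes of $(\PP^1)^r$, and by
$E\subset X_r$ the divisor of nonreduced subschemes. The variety $X_r$ is
smooth, projective, and spherical for $\mathrm{PGL}_2^r$.

\begin{thm}\label{thm-main}
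Let $r\geq 2$, let $\beta$ be a class on $X_r$ with $M_\beta$ nonempty, and
write $E\cdot\beta=2g+2$.
\begin{enumerate}
\item[(i)] If $r\leq 4$, every component of $M_\beta$ is unirational.
\item[(ii)] If $r\geq 5$ and $g\geq 120$, then $M_\beta$ is irreducible and
its maximal rationally connected quotient has dimension $(r+2)g-1$.
\end{enumerate}
In particular, $X_r$ is not rationally simply connected if $r\geq 5$.
\end{thm}

\noindent
If singularities are allowed, the Picard number can be taken to be $1$.

\begin{cor}\label{cor-rank1}
Let $Q_r\subset\PP(\mathfrak{sl}_2^{\oplus r})$ be defined by
$\det y_1=\dots=\det y_r$, where $r\geq 2$. This is a normal spherical Fano
variety with Picard group $\ZZ$. If $r\geq 5$ and $e\geq 121$, its smooth
locus has exactly one covering family of degree $e$, and that family is not
rationally connected.
\end{cor}

\noindent
The generic stabilizer of $X_r$ has two components. The second theorem
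shows that disconnectedness is essential to such an example.

\begin{thm}\label{thm-conn}
Let $X$ be a smooth quasi-projective spherical $G$-variety whose dense orbit
has connected stabilizers.
\begin{enumerate}
\item[(i)] For every $\beta$, every component of $M_\beta$ is unirational.
\item[(ii)] If $\beta\cdot D>0$ for every $G$-stable prime divisor $D$, then
$M_\beta$ is irreducible or empty.
\end{enumerate}
The same holds for the smooth locus of a Schubert variety, with $G$ a Borel
subgroup, and more generally under Hypothesis~\ref{hyp-G}.
\end{thm}

\noindent
Part (ii) is the uniqueness predicted for these varieties by the geometric
Manin conjecture, cf.~\cite{LT}.

\medskip\noindent
For flag varieties, irreducibility and unirationality of $M_\beta$ follow
from work of Thomsen, Kim--Pandharipande and Perrin, \cite{Th}, \cite{KP},
\cite{Pe1}. For toric varieties see \cite{Bo}, and for minuscule Schubert
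varieties see \cite{Pe2}. Rational simple connectedness of flag varieties
underlies the results of \cite{dJHS} and \cite{YZ} on points over function
fields of surfaces. Most recently, J.~Zhu proved it for smooth projective
horospherical varieties of Picard number $1$, \cite{JZ}.

\medskip\noindent
The familiar obstructions come from Hodge theory, by way of the
Abel--Jacobi map \cite{Cst} or a holomorphic $2$-form \cite{dJS2}. They
vanish for $X_r$, which is rational and has only algebraic cohomology. The
closest antecedent of the threshold in Theorem~\ref{thm-main} is the moduli
space of $n$-pointed hyperelliptic curves of genus $g$. It is rational for
$n\leq 4g+4$ by Casnati \cite{Cas}, and not uniruled for $n\geq 4g+6$ by
Barros--Mullane \cite{BM}. The space that occurs here is a quotient of such
a moduli space, so it requires a separate argument.

\section{Sketch of the proofs}\label{sec-sketch}

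\noindent
Theorem~\ref{thm-conn} combines two known ideas. One is the description of
arcs on spherical varieties in \cite{LV} and \cite{GN}. The other is the
parametrization of principal bundles by loops, cf.~\cite{KNR}. A general
curve is recovered from the points where it meets the boundary together
with finitely many loops in the stabilizer $H$. These data move in rational
families, and the condition that they come from a curve is open. The only
discrete invariant of the loops lies in $\pi_1(H)$, and
Section~\ref{sec-comp} compares it with the homology class.

\medskip\noindent
For Theorem~\ref{thm-main}, a rational curve in $X_r$ is regarded as a
hyperelliptic curve in $(\PP^1)^r$, as in Graber's work on $\PP^2$,
\cite{Gr}. Thus $M_\beta$ dominates the moduli space $W$ of hyperelliptic
curves with $r$ line bundles. Each line bundle adds one copy of the Hodge
class to the canonical class of $W$. Five copies are enough to produce a
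pluricanonical form. The main work is to show that this form is regular on
a smooth projective model. Section~\ref{sec-form} reduces this to an
inequality for valuations on the moduli space of binary forms, and
Section~\ref{sec-ineq} proves the inequality.

\section{Transverse curves and loops}\label{sec-loops}

\begin{hyp}\label{hyp-G}
In this section and the next, $G$ is a connected linear algebraic group
acting on a smooth quasi-projective variety $X$ with a dense orbit $U=Gx$.
The stabilizer $H$ of $x$ is connected. The prime divisors in $X\setminus U$
are $D_1,\dots,D_l$. Each $D_i$ has a dense orbit $D_i^\circ$, and $G$ has a
dense orbit in the total space of the normal bundle of $D_i^\circ$.
\end{hyp}

\noindent
The last condition says that the stabilizer of a point of $D_i^\circ$ acts
on the normal line through a surjection to $\GG_m$.

\begin{lem}\label{lem-ex}
The varieties in Theorem~\ref{thm-conn} satisfy Hypothesis~\ref{hyp-G}.
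\end{lem}

\begin{proof}
A spherical variety has finitely many orbits, so $D_i^\circ$ exists. The
embedding $U\cup D_i^\circ$ is toroidal. By the local structure theorem
\cite[\S 29]{Ti}, an open subset meeting $D_i^\circ$ is the product of a
unipotent subgroup and a variety that is toric for a quotient of a maximal
torus. The divisor $D_i$ corresponds to a toric divisor, and the torus has a
dense orbit in its normal bundle.

In a Schubert variety each orbit contains a fixed point of the maximal
torus. The stabilizer of this point is connected. Because the fixed points
are isolated, the torus acts nontrivially on each normal line.
\end{proof}

\begin{defn}
Denote $X^\circ=U\cup D_1^\circ\cup\dots\cup D_l^\circ$. A morphism
$\PP^1\to X$ is \emph{transverse} if it maps to $X^\circ$ and is transverse
to every $D_i^\circ$.
\end{defn}

\noindent
The complement of $X^\circ$ is closed of codimension $\geq 2$. If $f$ meets
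$U$, then $f^*T_X$ is generically generated by global sections, so $f$ is
free. Therefore $M_\beta$ is smooth. By \cite[II.3.5, II.3.7]{K} and generic
smoothness, a general member of each component is transverse.

\begin{notat}
Denote by $\OO$ the ring of convergent power series in $z$, and by $K$ its
fraction field. For each $i$ choose an arc $\alpha_i\in X(\OO)$ meeting
$D_i^\circ$ transversely at $z=0$.
\end{notat}

\begin{lem}\label{lem-arc}
Let $\alpha$ be another arc meeting $D_i^\circ$ transversely. Then
$\alpha=k\alpha_i$ for some $k\in G(\OO)$. Moreover, $k(0)$ can be any
element of $G$ carrying the normal velocity of $\alpha_i$ to that of
$\alpha$.
\end{lem}

\begin{proof}
Blow up $(U\cup D_i^\circ)\times\Aff^1$ along $D_i^\circ\times\{0\}$. Delete
the strict transforms of the fiber over $0$ and of $D_i^\circ\times\Aff^1$.
The result $\mathcal X$ is smooth over $\Aff^1$. Its fibers are $U$ and,
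over $0$, the normal bundle of $D_i^\circ$ minus the zero section. Each is a
single $G$-orbit. Transverse arcs are the sections of $\mathcal X$ over
$\OO$. The orbit morphism $G_\OO\to\mathcal X_\OO$ of $\alpha_i$ is smooth
and surjective on each fiber, hence is smooth and surjective. Now apply
Hensel's lemma.
\end{proof}

\noindent
By Steinberg's theorem \cite[III.2.3]{Se}, every $H$-torsor over $K$ or over
$\CC(t)$ is trivial. So there are elements $\gamma_i\in G(K)$ with
$\gamma_ix=\alpha_i$. Define $\gamma_0=1$, and denote
$$
H_i=H(K)\cap\gamma_i^{-1}G(\OO)\gamma_i .
$$
This is a $z$-adically open subgroup of $H(K)$. For $h\in H(K)$, denote by
$[h]\in\pi_1(H)$ the class of its restriction to a small circle.

\begin{defn}
A \emph{loop datum} is a finite list of triples $(p_a,i_a,h_a)$, where the
$p_a\in\Aff^1$ are distinct, $0\leq i_a\leq l$, and $h_a\in H(K)$. Its
\emph{total class} is $\sum_a[h_a]$. It \emph{presents} a morphism $f$ if
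$f=\varphi x$ for a morphism $\varphi:\PP^1\setminus\{p_a\}\to G$ such that
$$
\varphi(p_a+z)\in G(\OO)\gamma_{i_a}h_a\quad\text{for every }a.
$$
\end{defn}

\begin{lem}\label{lem-present}
After a change of coordinate on $\PP^1$, every transverse morphism is
presented by a loop datum.
\end{lem}

\begin{proof}
By Steinberg's theorem, $f=\varphi x$ with $\varphi\in G(\CC(t))$. Choose
the coordinate so that $\varphi$ is regular at $\infty$, and let the $p_a$
be its poles. If $f(p_a)\in D_i$, take $i_a=i$. Otherwise take $i_a=0$. By
Lemma~\ref{lem-arc}, resp.\ by smoothness of $G\to U$, there is
$k_a\in G(\OO)$ with $f(p_a+z)=k_a\gamma_{i_a}x$. Define
$h_a=\gamma_{i_a}^{-1}k_a^{-1}\varphi(p_a+z)$.
\end{proof}

\noindent
The following operations change a presentation of $f$ into another
presentation of $f$.
\begin{enumerate}
\item[(a)] Append a triple $(p,0,1)$.
\item[(b)] Multiply $h_a$ on the left by an element of $H_{i_a}$.
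\item[(c)] Multiply $\varphi$, and accordingly every loop, on the right by
$\mu\big((t-p_a)/(t-p_c)\big)$, where $\mu$ is a cocharacter of $H$. This
adds $[\mu]$ to $[h_a]$, subtracts it from $[h_c]$, and leaves the other
classes unchanged.
\end{enumerate}

\begin{notat}
Fix a Levi subgroup of $H$ and a maximal torus $T$ in it. Let
$u_1,\dots,u_q:\GG_a\to H$ be the root subgroups of the Levi subgroup,
together with one-parameter subgroups whose product is the unipotent
radical. Extend the list periodically. A \emph{standard loop} of exponent
$\mu\in X_*(T)$ and level $N$ is a product
$$
\mu(z)\,\tau(z)\,u_1(c_1(z))\cdots u_{Nq}(c_{Nq}(z)).
$$
Here the coordinates of $\tau\in T(\OO)$ are polynomials of degree $\leq N$,
and the $c_j$ are Laurent polynomials with exponents in $[-N,N]$. A
\emph{standard family} is the set $S$ of all loop data with given indices
$i_a$ whose loops are standard of given exponents and level.
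\end{notat}

\noindent
There are countably many standard families. Each is parametrized by an open
subset of an affine space, also denoted $S$.

\begin{lem}\label{lem-standard}
If $[h]=[\mu]$, then every coset $H_ih$ contains a standard loop of exponent
$\mu$ and of any sufficiently large level.
\end{lem}

\begin{proof}
By the Bruhat decomposition, $H(K)$ is the product of $T(K)$ and the normal
subgroup generated by the $u_j(K)$. This subgroup contains $\nu(z)$ for
every coroot $\nu$, and $\pi_1(H)$ is the quotient of $X_*(T)$ by the
coroots. So $h$ is a product of the required shape with $\tau\in T(\OO)$ and
$c_j\in K$. Since $H_ih$ is open, these series can be truncated.
\end{proof}

\begin{lem}\label{lem-family}
For every standard family $S$, the data that present some morphism form an
open subset $S^\circ$. There is a morphism
$G\times S^\circ\to\Hom(\PP^1,X)$ whose image is the set of morphisms they
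present.
\end{lem}

\begin{proof}
By \cite{BL}, the loops $\gamma_{i_a}h_a$ glue trivial torsors to give a
$G$-torsor $\mathcal P$ on $S\times\PP^1$. Its sections over a point of $S$
are the morphisms $\varphi$ in the definition of a presentation. The point
$x$ and the arcs $\gamma_{i_a}x$ glue to a section of the associated
$X$-bundle.

Consider the $S$-scheme of sections of $\mathcal P$ with
$\varphi(\infty)=1$. It is \'etale over $S$, because
$\mathfrak g\otimes\OO_{\PP^1}(-1)$ has no cohomology. It is injective on
geometric points, because every morphism $\PP^1\to G$ is constant. So it is
an open subset $S^\circ$. The universal section trivializes $\mathcal P$
over $S^\circ$ and gives a morphism $S^\circ\times\PP^1\to X$. Translation
by $G$ removes the normalization at $\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-conn} (i)]
By Lemmas~\ref{lem-present}, \ref{lem-standard} and \ref{lem-family}, the
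images of the countably many rational varieties
$\mathrm{PGL}_2\times G\times S^\circ$ contain every transverse morphism.
Since $M_\beta$ is smooth, an image that meets a component is contained in
it. Since $\CC$ is uncountable, each component contains one of the images as
a dense subset.
\end{proof}

\section{Counting components}\label{sec-comp}

\noindent
For a $G$-space $Z$, denote by $Z_G$ the Borel construction. Then $U_G$ is a
classifying space for $H$, so $H_2(U_G,\ZZ)=\pi_1(H)$.

\begin{lem}\label{lem-kernel}
The kernel of $\pi_1(H)\to H_2(X^\circ_G,\ZZ)$ is contained in
$[H_1]+\dots+[H_l]$, where $[H_i]$ is the image of $H_i\subset H(K)$.
\end{lem}

\begin{proof}
Denote by $G_i$ the stabilizer of $\alpha_i(0)$. The kernel is the image
under the boundary map of the third homology of the pair
$(X^\circ_G,U_G)$. By the Thom isomorphism, this group is
$\bigoplus_i\pi_0(G_i)^{\mathrm{ab}}$.

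The identity component of $G_i$ is transitive on nonzero normal vectors. So
every component of $G_i$ contains an element fixing the normal velocity of
$\alpha_i$. By Lemma~\ref{lem-arc}, this element is $k(0)$ for some
$k\in G(\OO)$ with $k\alpha_i=\alpha_i$. Let $B$ be a small closed disc, and
form the $G$-bundle on $S^1\times B$ with monodromy $k(z)$. The arc
$\alpha_i$ defines a map
$$
(S^1\times B,\;S^1\times\partial B)\to(X^\circ_G,U_G).
$$
It meets $(D_i^\circ)_G$ transversely in a loop of class $k(0)$. Its
boundary classifies the $H$-bundle on a torus with clutching function
$\gamma_i^{-1}k\gamma_i$. Hence the boundary class is
$\pm[\gamma_i^{-1}k\gamma_i]$, which lies in $[H_i]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-conn} (ii)]
Let $f$ and $f'$ be transverse of class $\beta$. A change of coordinate does
not change the component, so assume both are presented by loop data. In
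each datum the index $i\geq 1$ occurs $\beta\cdot D_i$ times. By (a), assume
that the two lists of indices agree and that $i_1=0$. By (c), assume that
$[h_a]=[h'_a]=0$ for $a>1$.

Every loop datum defines a $G$-bundle on $\PP^1$ with a section of the
associated $X^\circ$-bundle, and hence a class in $H_2(X^\circ_G,\ZZ)$. This
class is constant in a standard family. By Lemma~\ref{lem-standard}, the two
data can be deformed in standard families until they differ only in the
first loop. So the difference of their homology classes is, up to sign, the
image of the difference of their total classes.

Because $X\setminus X^\circ$ has codimension $\geq 2$, the curves $f$ and
$f'$ are homologous in $X^\circ$. By Lemma~\ref{lem-kernel}, the total
classes differ by an element of $\sum[H_i]$. Every index $i$ occurs, so
operation (b) makes the total classes equal. After applying (c) and
Lemma~\ref{lem-standard} again, the two data belong to the same standard
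family. Since $G\times S^\circ$ is irreducible, $f$ and $f'$ lie in the same
component.
\end{proof}

\section{Curves on the Hilbert square}\label{sec-hilb}

\noindent
Let $r\geq 2$ and denote $V=(\PP^1)^r$. A Borel subgroup of $\mathrm{PGL}_2$
has a dense orbit in $\PP^1\times\PP^1$, so $X_r$ is spherical. The dense
orbit $U$ consists of pairs of points that differ in every coordinate. Its
stabilizer is $\GG_m^r\rtimes\ZZ/2$, where $\ZZ/2$ acts by inversion.

\medskip\noindent
A morphism $f:\PP^1\to X_r$ is a closed subscheme $C\subset\PP^1\times V$
whose projection $\pi:C\to\PP^1$ is finite and flat of degree $2$. The
branch divisor is $f^*E$. Every member of $M_\beta$ is free, so a general
member of each component is transverse to $E$. If $g\geq 0$, then $C$ is a
smooth connected curve of genus $g$.

\begin{notat}
Denote by $\phi_k:C\to\PP^1$ the $k^{\text{th}}$ coordinate of $C\to V$.
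Denote $L_k=\phi_k^*\OO_{\PP^1}(1)$ and $d_k=\deg L_k$. The integers $d_k$
depend only on $\beta$. For $g\geq 2$, denote by $W$ the coarse moduli space
of tuples $(C,L_1,\dots,L_r)$, where $C$ is hyperelliptic of genus $g$ and
$L_k$ has degree $d_k$. It is irreducible of dimension $(r+2)g-1$.
\end{notat}

\begin{prop}\label{prop-W}
Let $g\geq 0$.
\begin{enumerate}
\item[(i)] A covering family with invariants $(g,d_1,\dots,d_r)$ exists iff
$d_k\geq g+1$ for every $k$, and it is unique.
\item[(ii)] If $g\geq 2$ and $M_\beta$ is nonempty, the rational map
$M_\beta\dashrightarrow W$ is dominant, and its general fiber is irreducible
and unirational.
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{(i):} The morphism $f$ meets $U$ iff no $\phi_k$ factors through
$\pi$. In that case $(\pi,\phi_k)$ is birational onto a curve of arithmetic
genus $d_k-1$, so $d_k\geq g+1$. Also $L_k$ is nonspecial, because on a
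hyperelliptic curve every special pencil is composed with $\pi$.

Conversely, let $L_k$ be general of degree $d_k\geq g+1$. Then
$L_k\otimes\pi^*\OO_{\PP^1}(-1)$ is nonspecial, so $\pi_*L_k$ is generated
by global sections. Two general sections generate $L_k$. They generate
$\pi_*L_k$ outside a finite set, which can be made to avoid any given finite
set. Since $r\geq 2$, general pairs of sections embed $C$ in
$\PP^1\times V$.

The data consisting of a smooth double cover, nonspecial line bundles $L_k$,
and a pair of sections of each $L_k$ form an irreducible family. Those that
define a member of $M_\beta$ form an open subset. This proves uniqueness.

\medskip\noindent
\textbf{(ii):} By the same description the map is dominant, and a general
fiber is dominated by an open subset of
$\mathrm{PGL}_2\times\prod_kH^0(C,L_k)^{2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main} (i)]
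If $g=-1$, the curves lift to $V\times V$. Then every component is dominated
by an open subset of a product of projective spaces.

Assume $g\geq 0$. For a general member of $M_\beta$, the bundle $\pi_*L_1$
has a fixed splitting type. So $C$ is embedded as a bisection of a fixed
Hirzebruch surface $\Sigma$, and $L_1$ is the restriction of
$\OO_\Sigma(1)$. By adjunction $C^2=4g+4$, so the linear system $|C|$ has
dimension $3g+5$.

For $2\leq k\leq r$, choose $n_k\in\{g,g+1\}$ with $n_k\equiv d_k \pmod 2$.
Then $n=\sum n_k$ is at most $3g+3$. Denote by $I$ the variety of smooth
members of $|C|$ with $n$ marked points. It is birational to a projective
bundle over $\Sigma^n$, hence rational. Divide the points into groups of
sizes $n_k$, and twist the resulting line bundles by powers of
$\pi^*\OO_{\PP^1}(1)$. This gives line bundles $L_2,\dots,L_r$ of the
correct degrees on the universal curve over $I$. They are general, because
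$n_k\geq g$. Over a dense open subset of $I$, pairs of sections of
$L_1,\dots,L_r$ form a vector bundle, and this bundle dominates $M_\beta$.
\end{proof}

\section{A pluricanonical form}\label{sec-form}

\begin{notat}
Let $g\geq 2$ and $b=2g+2$. Denote $Y=\Mb/\mathfrak S_b$. For
$2\leq i\leq b/2$, denote by $\Delta_i\subset\Mb$ the sum of the boundary
divisors separating $i$ points from the others, and denote
$\Delta=\sum\Delta_i$. Denote by $\lambda$ the pullback of the Hodge class
under the morphism $\Mb\to\overline M_g$ given by the double cover.
\end{notat}

\noindent
Two formulas are needed. By \cite{KM}, the classes $\Delta_i$ are linearly
independent and
\begin{equation}\label{eq-K}
K_{\Mb}+\Delta\sim_\QQ\sum_i k_i\Delta_i,\qquad
k_i=\frac{(i-1)(b-i-1)}{b-1}.
\end{equation}
By Cornalba--Harris \cite[Prop.~4.7]{CH},
$\lambda\sim_\QQ\sum_i\lambda_i\Delta_i$, where
\begin{equation}\label{eq-lambda}
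\lambda_i=\frac{i(b-i)}{8(b-1)}\ \ (i\text{ even}),\qquad
\lambda_i=\frac{(i-1)(b-i-1)}{8(b-1)}\ \ (i\text{ odd}).
\end{equation}
Denote $\mu_i=k_i+r\lambda_i$.

\begin{notat}
Let $v$ be a divisorial valuation of $\CC(Y)$ with value group $\ZZ$. Extend
it, without rescaling, to an algebraic closure. Denote $w_i=v(\Delta_i)$,
and denote by $A_0$ the log discrepancy of $(\Mb,\Delta)$ at $v$. These
numbers are nonnegative, since $\Delta$ has simple normal crossings. Define
$$
\mu(v)=A_0+\sum_i\mu_iw_i .
$$
\end{notat}

\noindent
The next proposition is a case of the canonical bundle formula,
cf.~\cite{FM}. A direct proof is short.

\begin{prop}\label{prop-form}
If $\mu(v)\geq 1$ for every such $v$, then a smooth projective model of $W$
has a nonzero pluricanonical form.
\end{prop}

\begin{proof}
Let $m$ be sufficiently divisible. There is a section $\sigma$ of
$m(K_{\Mb}+\Delta+r\lambda)$ with divisor $m\sum\mu_i\Delta_i$. It is
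invariant under $\mathfrak S_b$ up to sign, so after doubling $m$ it is
invariant.

Over $M_{0,b}$ there is a family of hyperelliptic curves. The canonical
bundle of the fiber product of its Picard varieties of degrees $d_k$ is the
pullback of $K_{M_{0,b}}+r\lambda$. So $\sigma$ defines an $m$-canonical
form on this fiber product. The form is invariant under relabelling of the
branch points and under the hyperelliptic involution. Therefore it descends
to a rational $m$-canonical form $\omega$ on $W$. It remains to prove that
$\omega$ is regular along every prime divisor $P$ on a smooth projective
model.

Suppose first that $P$ dominates $Y$. The geometric generic fiber of
$W\to Y$ is the quotient by $\pm1$ of an abelian variety of dimension
$rg\geq 2$. This quotient has canonical singularities, so $\omega$ is
regular along $P$.

Otherwise $\operatorname{ord}_P$ restricts to $cv$ on $\CC(Y)$, where
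$c\geq 1$ is an integer and $v$ is as above. Choose a smooth model of $Y$ on
which $v$ is a prime divisor. Let $\tau$ be a local equation at a general
point of this divisor. Integrating the measure $|\omega|^{2/m}$ along the
fibers gives a constant multiple of $\|\sigma\|^{2/m}$, where $\lambda$
carries the Hodge metric. The Hodge norm of a local generator of $\lambda$
grows at most like a power of a logarithm near the boundary, \cite{Sch}. So
the density of the resulting measure is
$$
O\big(|\tau|^{2\mu(v)-2}\,\big|\log|\tau|\big|^{N}\big)
$$
for some $N$. Since $\mu(v)\geq 1$, the measure
$|\tau|^{-2\epsilon}|\omega|^{2/m}$ is integrable near a general point of
$P$ for every $\epsilon<1$. This means that
$\operatorname{ord}_P(\omega)/m-c\epsilon>-1$. Therefore
$\operatorname{ord}_P(\omega)\geq m(c-1)\geq 0$.
\end{proof}

\section{An inequality for binary forms}\label{sec-ineq}

\begin{prop}\label{prop-ineq}
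If $r\geq 5$ and $b\geq 242$, then $\mu(v)\geq 1$ for every $v$.
\end{prop}

\noindent
The difficulty is that the $w_i$ can have large denominators. The proof
compares $\mu(v)$ with a log discrepancy computed from the coefficients of a
semistable binary form. There, as in the Reid--Tai criterion, denominators
contribute positively.

\medskip\noindent
For a top-degree form $\eta$ over a finite extension of $\CC(Y)$, denote by
$A(\eta)$ the valuation of $\eta$ relative to a generator of the logarithmic
top-degree forms at $v$. This number does not change under further finite
extensions. Because $dc/c$ is a logarithmic form for every nonzero $c$,
\begin{equation}\label{eq-wedge}
A(dc_1\wedge\dots\wedge dc_{b-3})\geq v(c_1)+\dots+v(c_{b-3}).
\end{equation}
Denote by $F$ the strict henselization of $\CC(Y)$ at $v$, and let $\tau$ be
a uniformizer.

\begin{lem}\label{lem-ss}
The generic point of $Y$ is represented over $\overline F$ by a binary form
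$s(t)=\sum_{i=0}^bc_it^i$ with the following properties.
\begin{enumerate}
\item[(i)] Every $v(c_i)\geq0$, and the reduction $\overline s$ is nonzero.
Every root of $\overline s$ in $\PP^1$ has multiplicity $\leq b/2$.
\item[(ii)] There are $\rho,\nu\in\QQ$ such that $c_i\in\tau^{i\rho-\nu}F$
for every $i$.
\end{enumerate}
\end{lem}

\begin{proof}
Since the Brauer group of $F$ is zero, the generic point is represented by a
form $s_0$ over $F$. Its roots span a metric tree whose rational points are
discs in $\overline F$. The points from which no direction contains more
than $b/2$ roots form a vertex or a closed edge. The midpoint of this set is
a Galois-stable disc, say of radius $|\tau|^\rho$. It contains a point of
$F$, namely the average of the conjugates of any of its points. Translate
this point to $0$, and take $s(t)=\tau^{-\nu}s_0(\tau^\rho t)$ for the
appropriate $\nu$.
\end{proof}

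\begin{notat}
Denote by $j$ the largest multiplicity of a root of $\overline s$. Denote by
$\Omega$ the contraction of $dc_0\wedge\dots\wedge dc_b$ with the four
vector fields of a basis of $\mathfrak{gl}_2$. This is a $(b-3)$-form on the
space of binary forms. Denote $A=A(\Omega(s))$ and $a_i=(i-1)(i+2)/2$.
\end{notat}

\begin{lem}\label{lem-A}
For $i>j$ the number $w_i$ is $0$. Moreover, $A=A_0+\sum_ia_iw_i$.
\end{lem}

\begin{proof}
The number $w_i$ is the total length of the edges of the tree that separate
$i$ roots from the others. Seen from the midpoint, the far side of every
edge has at most $j\leq b/2$ roots. This gives the first assertion, as well
as the formula
$$
v(\Disc s)=\sum_ii(i-1)w_i .
$$

The tensor $\Omega^{\otimes 2(b-1)}/\Disc^{b+1}$ is
$\mathrm{GL}_2$-invariant. It defines a symmetric pluricanonical form on
$M_{0,b}$ without zeros or poles. By \eqref{eq-K} and the independence of
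the $\Delta_i$, its divisor as a logarithmic form is
$2(b-1)\sum k_i\Delta_i$. Therefore
$$
A=A_0+\sum_i\Big(k_i+\frac{(b+1)\,i(i-1)}{2(b-1)}\Big)w_i,
$$
and the coefficient of $w_i$ equals $a_i$.
\end{proof}

\begin{lem}\label{lem-bounds}
Denote by $n$ the denominator of $\rho$.
\begin{enumerate}
\item[(i)] If $n=1$, then $A\geq\max(1,j-1)$.
\item[(ii)] If $n=2$, then $A\geq b/4+(j-1)/2-4$.
\item[(iii)] If $n\geq 3$, then $A\geq(b-13)/3$.
\end{enumerate}
\end{lem}

\begin{proof}
Some $c_i$ is a unit, so $\nu\in\frac1n\ZZ$. Expand $\Omega$ as
$$
\Omega=\sum_{|I|=4}\pm\, m_I\bigwedge_{i\notin I}dc_i,
$$
where the $m_I$ are the maximal minors of the matrix of the four vector
fields. The entries in row $i$ of this matrix are linear in $c_{i-1}$, $c_i$
and $c_{i+1}$. There is a similar expansion for any basis
$\ell_0,\dots,\ell_b$ of the $\CC$-linear forms in the coefficients. So
\eqref{eq-wedge} gives
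\begin{equation}\label{eq-four}
A\geq\sum_{i=0}^b\min\big(v(\ell_i),1\big)-4 .
\end{equation}

\medskip\noindent
\textbf{(i):} Here $s$ is defined over the valuation ring of $F$. So
$\Omega(s)$ is a regular form, and $A\geq 1$. Move a root of multiplicity
$j$ to $0$ by an invertible substitution over this ring. Then $v(c_i)\geq 1$
for $i<j$. For every $i\leq j-2$, each term of $\Omega$ involves either
$dc_i$ or row $i$ of the matrix, and either one contributes at least $1$.
Hence $A\geq j-1$.

\medskip\noindent
\textbf{(ii):} The coefficients whose index has one of the two parities have
valuation at least $1/2$, and there are at least $b/2$ of them. The other
coefficients lie in $F$. So $\overline s$ is $p(t^2)$ or $tp(t^2)$ for a
polynomial $p$.

If $0$ or $\infty$ is a root of multiplicity $j$, then at least
$\lfloor j/2\rfloor$ of the coefficients in $F$ have valuation $\geq 1$.
Otherwise, multiply $t$ by a unit of $F$ so that $1$ is a root of $p$ of
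multiplicity $j$. Then $j$ independent $\CC$-linear forms in those
coefficients have valuation $\geq 1$. In both cases apply \eqref{eq-four}.

\medskip\noindent
\textbf{(iii):} Denote by $\Theta$ the sum of the fractional parts of
$i\rho-\nu$ for $0\leq i\leq b$. By \eqref{eq-four}, it suffices to prove
that $\Theta\geq(b-1)/3$.

If $n>b+1$, exactly one of these numbers is an integer. So $\overline s$ is
a monomial, and by Lemma~\ref{lem-ss} (i) its exponent is $b/2$. Pairing $i$
with $b-i$ gives $\Theta=b/2$.

Otherwise write $b+1=Qn+R$ with $Q\geq1$ and $0\leq R<n$. In each period the
fractional parts take every value $0,1/n,\dots,(n-1)/n$ once. Therefore
$\Theta\geq Q(n-1)/2+R(R-1)/(2n)$, and
\begin{align*}
\Theta-\frac{b+1}{3}
&\geq\frac{Q(n-3)}{6}+\Big(\frac{R^2}{2n}-\frac R3\Big)-\frac{R}{2n}\\
&\geq\frac{n-3}{6}-\frac{n}{18}-\frac12\ \geq\ -\frac23 .\qedhere
\end{align*}
\end{proof}

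\begin{proof}[Proof of Proposition~\ref{prop-ineq}]
By Lemma~\ref{lem-A}, $\mu(v)\geq\theta A$, where $\theta$ is the least of
$1$ and the ratios $\mu_i/a_i$ for $2\leq i\leq j$. By
Lemma~\ref{lem-bounds}, $A\geq 1$. So it suffices to prove that
$A\geq a_i/\mu_i$ for $2\leq i\leq j$.

By \eqref{eq-K} and \eqref{eq-lambda}, $\lambda_i\geq k_i/8$. Thus
$\mu_i\geq 13k_i/8$, and
$$
\frac{a_i}{\mu_i}\leq\psi(i):=\frac{4(i+2)(b-1)}{13(b-i-1)} .
$$
The function $\psi$ is increasing. There are three cases.

\medskip\noindent
\textbf{Case $n=1$:} Here $A\geq i-1$. For $i=2$, the exact formula gives
$$
\mu_2\geq\frac{9b-22}{4(b-1)}\geq 2=a_2 .
$$
For $3\leq i\leq b/2$, the inequality $\psi(i)\leq i-1$ reads
$$
13(i-1)(b-i-1)-4(i+2)(b-1)\geq 0 .
$$
The left side is concave in $i$. Its value at $i=3$ is $6(b-14)$, and its
value at $i=b/2$ is $(b-14)(5b-6)/4$. Both are positive.

\medskip\noindent
\textbf{Case $n=2$:} Since $j\leq b/2$, one has
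$\psi(j)\leq\frac23(j+2)$. Therefore
$$
A-\psi(j)\geq\frac b4-\frac j6-\frac{35}{6}\geq\frac{b-35}{6}>0 .
$$

\medskip\noindent
\textbf{Case $n\geq3$:} Since $b\geq 241$,
\[
\psi(j)\leq\psi(b/2)\leq\frac{4(b+6)}{13}\leq\frac{b-13}{3}\leq A .\qedhere
\]
\end{proof}

\section{Proof of the main theorem}\label{sec-pf}

\begin{proof}[Proof of Theorem~\ref{thm-main} (ii)]
By Propositions~\ref{prop-form} and \ref{prop-ineq}, $W$ is not uniruled. By
Proposition~\ref{prop-W}, $M_\beta$ is irreducible and dominates $W$ with
rationally connected general fiber. So $W$ is the maximal rationally
connected quotient of $M_\beta$.

The map to $W$ is invariant under reparametrization. Hence the
corresponding space of $2$-pointed curves is not rationally connected
either. By \cite{GHS}, its evaluation map to $X_r\times X_r$ cannot be
dominant with rationally connected general fiber. Finally, $E$ is positive
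on the interior of the cone of nef curve classes. So $g\geq 120$ for all
large multiples of any interior class.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-rank1}]
Denote by $Q_r^\circ$ the open subset where every $y_k$ is nonzero. Denote
by $X_r'\subset X_r$ the open subset of subschemes $Z$ that are embedded by
each of the $r$ projections. For such a $Z$, the $k^{\text{th}}$ projection
identifies $\CC^2$ with the sections of a line bundle on $Z$. Multiplication
by a nonzero traceless function on $Z$ then gives a traceless matrix $y_k$.
This defines an equivariant isomorphism $X_r'\to Q_r^\circ$. Its inverse
takes the eigenlines over the common spectrum.

The complement of $Q_r^\circ$ has dimension $2r-3$. So $Q_r$ is a complete
intersection of $r-1$ quadrics in $\PP^{3r-1}$, smooth in codimension $2$.
It is therefore normal, spherical and Fano. Its Picard group is $\ZZ$ by the
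Lefschetz theorem.

A general member of a covering family in the smooth locus lies in
$Q_r^\circ$. The divisor $E$ corresponds to $\det y_1=0$, so a curve of
degree $e$ has $g=e-1$. A curve transverse to $E$ lies in $X_r'$ iff each
$(\pi,\phi_k)$ is an embedding, i.e., iff every $d_k$ equals $g+1$. Now
apply Proposition~\ref{prop-W} and Theorem~\ref{thm-main}.
\end{proof}

\section{What is left open?}\label{sec-open}

\noindent
The bound $r\geq5$ is sharp, but the bound $g\geq120$ has not been
optimized. For $r=5$, the inequality $\mu(v)\geq 1$ at the discriminant
divisor is $\mu_2\geq 2$, which holds iff $g\geq 6$. The larger bound is
used only for valuations with $n\geq 2$.

\medskip\noindent
Theorem~\ref{thm-conn} concerns the spaces $M_\beta$ themselves. It does not
decide whether their fibers over two general points are rationally
connected. Thus it shows that the obstruction in Theorem~\ref{thm-main}
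cannot occur when the generic stabilizer is connected, but it does not prove
that all such varieties are rationally simply connected.

\begin{thebibliography}{dJHS11}

\bibitem[BM]{BM}
I.~Barros and S.~Mullane, \emph{The Kodaira classification of the moduli of
hyperelliptic curves}, preprint, 2021.

\bibitem[BL95]{BL}
A.~Beauville and Y.~Laszlo, \emph{Un lemme de descente}, C. R. Acad. Sci.
Paris S\'er. I \textbf{320} (1995).

\bibitem[Bou16]{Bo}
D.~Bourqui, \emph{Algebraic points, non-anticanonical heights and the Severi
problem on toric varieties}, Proc. London Math. Soc. \textbf{113} (2016).

\bibitem[Cas12]{Cas}
G.~Casnati, \emph{On the rationality of moduli spaces of pointed
hyperelliptic curves}, Rocky Mountain J. Math. \textbf{42} (2012).

\bibitem[Cst04]{Cst}
A.-M.~Castravet, \emph{Rational families of vector bundles on curves},
Internat. J. Math. \textbf{15} (2004).

\bibitem[CH88]{CH}
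M.~Cornalba and J.~Harris, \emph{Divisor classes associated to families of
stable varieties, with applications to the moduli space of curves}, Ann.
Sci. \'Ecole Norm. Sup. \textbf{21} (1988).

\bibitem[dJHS11]{dJHS}
A.~J. de~Jong, X.~He and J.~Starr, \emph{Families of rationally simply
connected varieties over surfaces and torsors for semisimple groups}, Publ.
Math. IH\'ES \textbf{114} (2011).

\bibitem[dJS04]{dJS2}
A.~J. de~Jong and J.~Starr, \emph{Cubic fourfolds and spaces of rational
curves}, Illinois J. Math. \textbf{48} (2004).

\bibitem[dJS06]{dJS}
A.~J. de~Jong and J.~Starr, \emph{Low degree complete intersections are
rationally simply connected}, preprint, 2006.

\bibitem[FM00]{FM}
O.~Fujino and S.~Mori, \emph{A canonical bundle formula}, J. Differential
Geom. \textbf{56} (2000).

\bibitem[GN10]{GN}
D.~Gaitsgory and D.~Nadler, \emph{Spherical varieties and Langlands
duality}, Mosc. Math. J. \textbf{10} (2010).

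\bibitem[Gra01]{Gr}
T.~Graber, \emph{Enumerative geometry of hyperelliptic plane curves}, J.
Algebraic Geom. \textbf{10} (2001).

\bibitem[GHS03]{GHS}
T.~Graber, J.~Harris and J.~Starr, \emph{Families of rationally connected
varieties}, J. Amer. Math. Soc. \textbf{16} (2003).

\bibitem[KM13]{KM}
S.~Keel and J.~McKernan, \emph{Contractible extremal rays on
$\overline M_{0,n}$}, Handbook of moduli, Vol.~II, International Press,
2013.

\bibitem[KP01]{KP}
B.~Kim and R.~Pandharipande, \emph{The connectedness of the moduli space of
maps to homogeneous spaces}, Symplectic geometry and mirror symmetry, World
Scientific, 2001.

\bibitem[Kol96]{K}
J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[KNR94]{KNR}
S.~Kumar, M.~S. Narasimhan and A.~Ramanathan, \emph{Infinite Grassmannians
and moduli spaces of $G$-bundles}, Math. Ann. \textbf{300} (1994).

\bibitem[LT19]{LT}
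B.~Lehmann and S.~Tanimoto, \emph{Geometric Manin's conjecture and rational
curves}, Compos. Math. \textbf{155} (2019).

\bibitem[LV83]{LV}
D.~Luna and Th.~Vust, \emph{Plongements d'espaces homog\`enes}, Comment.
Math. Helv. \textbf{58} (1983).

\bibitem[Per02]{Pe1}
N.~Perrin, \emph{Courbes rationnelles sur les vari\'et\'es homog\`enes},
Ann. Inst. Fourier \textbf{52} (2002).

\bibitem[Per05]{Pe2}
N.~Perrin, \emph{Rational curves on minuscule Schubert varieties}, J.
Algebra \textbf{294} (2005).

\bibitem[Sch73]{Sch}
W.~Schmid, \emph{Variation of Hodge structure: the singularities of the
period mapping}, Invent. Math. \textbf{22} (1973).

\bibitem[Ser97]{Se}
J.-P.~Serre, \emph{Galois cohomology}, Springer, 1997.

\bibitem[Tho98]{Th}
J.~F. Thomsen, \emph{Irreducibility of $\overline M_{0,n}(G/P,\beta)$},
Internat. J. Math. \textbf{9} (1998).

\bibitem[Tim11]{Ti}
D.~A. Timashev, \emph{Homogeneous spaces and equivariant embeddings},
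Springer, 2011.

\bibitem[ZhuJ]{JZ}
J.~Zhu, \emph{On the rational simple connectedness of horospherical
varieties}, arXiv:2612.46535.

\bibitem[ZhuY19]{YZ}
Y.~Zhu, \emph{Homogeneous space fibrations over surfaces}, J. Inst. Math.
Jussieu \textbf{18} (2019).

\end{thebibliography}

\end{document}
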